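\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\hu}{\widehat u}
\newcommand{\hU}{\widehat U}
\newcommand{\sa}{\sigma_{\rm ax}}
\newcommand{\sr}{\sigma_{\rm rad}}

\begin{document}
\title{Beads on a string and exponential thinning in a nonlocal parabolic system for viscoelastic jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the one-dimensional inertialess model for a jet of Oldroyd-B fluid with full surface curvature. Formal asymptotics predict spherical drops joined by threads whose radius decays like $e^{-t/3}$, with time measured in relaxation times. This law underlies capillary breakup rheometry.

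For all material parameters and monotone initial profiles in the Plateau-unstable range, we show that the solution is global and converges to a sphere on a string. For small elastic modulus and sufficiently large Deborah number we then prove the thinning law: the thread becomes uniform, and $e^{t/3}$ times its radius has a positive limit close to the predicted value. The product of radius and polymer stress converges as well. Its limit is the eigenvalue of a travelling wave problem, and it lies strictly below the value $2$ obtained when the solvent is neglected.\\[5pt]
{\bf Key words:} viscoelastic jet; nonlocal parabolic system; decay rate\\
{\bf MSC (2020):} 35B40 (primary), 35K59, 35C07, 76A10, 76D45
\end{abstract}

\section{Introduction}
For positive constants $L$, $G$ and $\mu$ we consider the system
\begin{equation}\label{0}
\left\{\begin{array}{l}
(h^2)_t+(h^2v)_z=0,\\[1mm]
\displaystyle h^2\Big\{\frac1{h(1+h_z^2)^{1/2}}+\frac{h_{zz}}{(1+h_z^2)^{3/2}}+\mu v_z+\sa-\sr\Big\}=T(t),\\[3mm]
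(\partial_t+v\partial_z)\sa=2(\sa+G)v_z-\sa,\\[1mm]
(\partial_t+v\partial_z)\sr=-(\sr+G)v_z-\sr
\end{array}\right.
\end{equation}
in $(0,L)\times(0,\infty)$, together with
\begin{equation}\label{0b}
h_z=v=0\quad\mbox{for }z\in\{0,L\},\qquad h=h_0,\quad\sa=\sr=0\quad\mbox{for }t=0.
\end{equation}
It describes half a period of a slender jet of polymer solution when inertia is negligible \cite[Section 2.1]{CEFLM}. Here $h$ is the radius, $v$ the velocity, and $\sa,\sr$ are the axial and radial polymer stresses. The tension $T$ is unknown, and is determined nonlocally by the boundary conditions for $v$. The units of time, length and stress are the relaxation time $\lambda$, a reference radius $R_0$ and $\gamma/R_0$, where $\gamma$ is the surface tension. In terms of the polymer and solvent viscosities, $G=\eta_pR_0/(\gamma\lambda)$ and $\mu=3\eta_sR_0/(\gamma\lambda)$. Thus $G$ is the elastic modulus, and $1/\mu$ is a Deborah number.

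Polymeric jets develop drops connected by long threads, as observed in \cite{goldin} and simulated in \cite{bousfield}. If a thread is assumed to be a uniform cylinder, a force balance yields a radius proportional to $e^{-t/3}$ (\cite{BER}, \cite{EH}), and relaxation times are routinely measured in this way. Building on \cite{EY}, Clasen, Eggers, Fontelos, Li and McKinley \cite{CEFLM} matched the thread to a drop. For $h_0\approx1$, small $G$ and large Deborah number they found that in the thread
\begin{equation}\label{pred}
h\approx(G/2)^{1/3}e^{-t/3}\qquad\mbox{and}\qquad h\sa\approx2.
\end{equation}
This analysis was extended to three-dimensional flow in \cite{EHS}.

These results are formal or numerical. On the rigorous side, Renardy \cite{R94} excluded breakup in finite time for an inertialess one-dimensional Oldroyd-B jet; see \cite{R95} for a numerical study of large times. To our knowledge, neither the emergence of beads on a string nor the exponential law has been proved for (\ref{0}). One obstacle is that $T$ destroys the comparison principle. Another is that the rate is decided in a corner of exponentially small width, through which the thread empties into the drop.

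\medskip\noindent{\bf Formation of beads on a string.}\quad Throughout we assume that
\begin{equation}\label{init}
\begin{gathered}
0<h_0\in C^3([0,L]),\quad h_0'(0)=h_0'(L)=0,\quad h_0'>0\mbox{ in }(0,L),\quad h_0''(0)>0,\\
\mbox{and}\quad L^3>\pi^2V,\quad\mbox{where }V:=\int_0^Lh_0^2 .
\end{gathered}
\end{equation}
The last condition says that the cylinder of the same volume is Plateau-unstable. The usual long-wave sinusoidal perturbations of a cylinder are included. We write $R:=(3V/2)^{1/3}$ for the radius of the expected drop, and $\ell:=L-R>0$ for the length left to the thread.

\begin{theo}\label{theoA}
Assume (\ref{init}). For all $G>0$ and $\mu>0$, the problem (\ref{0}), (\ref{0b}) has a global classical solution with $h>0$, and
\[
h(z,t)\to\sqrt{\big(R^2-(L-z)^2\big)_+}\qquad\mbox{uniformly in }[0,L]\mbox{ as }t\to\infty.
\]
Moreover, $T(t)\ge\frac14\big(Gh_0^4(0)\big)^{1/3}e^{-t/3}$ for all large $t$.
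\end{theo}

\noindent{\bf The thinning law.}\quad The precise asymptotics involve the corner. Let $H$ be the radius in units of the thread radius, and $\kappa$ the cosine of the slope angle. With the solvent term retained, the similarity ansatz of \cite{CEFLM} leads to
\begin{equation}\label{wave}
-H^2\kappa'+H\kappa+\frac{\sigma}{H^2}=1+\sigma+\frac{2w}{H}\cdot\frac{\sqrt{1-\kappa^2}}{\kappa},\quad H>1,\qquad\kappa(1+)=1 .
\end{equation}

\begin{prop}\label{propW}
For each sufficiently small $w>0$ there is exactly one $\sigma=\Sigma(w)\in[\frac32,2]$ for which (\ref{wave}) has a solution $\kappa_*:(1,\infty)\to(0,1)$. We have $\Sigma(w)<2$ and
\[
\Sigma(w)=2-8\Big(\sqrt3-\frac43-\ln\frac{2+\sqrt3}{3}\Big)w+o(w)\qquad\mbox{as }w\searrow0.
\]
\end{prop}

Our main result establishes the exponential law, and it justifies the radius in (\ref{pred}) uniformly in time.

\begin{theo}\label{theoB}
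Assume (\ref{init}), and let $\eta>0$. There is $G_0>0$ such that for each $G\in(0,G_0)$ one can find $\mu_0>0$ with the following properties for all $\mu\in(0,\mu_0)$.

i) \ For all $t\ge\eta$ we have
\[
1-\eta\le\frac{\min_zh(z,t)}{\big(Gh_0^4(0)/2\big)^{1/3}e^{-t/3}}\le1+\eta.
\]

ii) \ Let $\Sigma:=\Sigma(\frac23\mu\ell)$. There is $h_*>0$ such that as $t\to\infty$,
\[
e^{t/3}h(z,t)\to h_*\quad\mbox{and}\quad(h\sa)(z,t)\to\Sigma\qquad\mbox{locally uniformly in }[0,\ell),
\]
and $e^{t/3}\int_t^\infty T\to3(1+\Sigma)h_*$.
\end{theo}

Thus the solvent remains visible in the limit $t\to\infty$, although its stress is negligible inside the thread. The number $\frac23\mu\ell$ is three times the solvent parameter identified formally in \cite{EHS}. We do not treat inertia or several drops per period. The exact rate for general $G$ and $\mu$, and the convergence of the rescaled corner profile, remain open.

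\medskip\noindent{\bf Plan of the paper.}\quad In Lagrangian variables, (\ref{0}) is a parabolic system which is cooperative for given $T$ (Section \ref{s2}). Energy dissipation then leads to Theorem \ref{theoA} (Section \ref{s3}). In Section \ref{s4} we solve (\ref{wave}) and perturb the solution to obtain barriers, in the spirit of \cite{FM}. In Section \ref{s5} we remove $T$ by subtracting the solution of an ODE driven by the same tension; other substitutions which remove a nonlocal term are used e.g.\ in \cite{LW}. The main step is to show that the thread ends abruptly. Contact with a barrier therefore determines the volume of the thread, hence its radius, and this turns out to exclude contact. Section \ref{s6} shows that solutions enter this regime and never leave it.

\section{A cooperative system in Lagrangian variables}\label{s2}
As in \cite{R94}, we label particles by $x=\int_0^zh^2\in[0,V]$. Put $u:=h^2$, $a:=u^2(\sa+G)$ and $b:=(\sr+G)/u$. Let $\vt$ be the slope angle, $q:=\tan\vt=\frac12hu_x$ and $\kappa:=\cos\vt$. Since $u_t=-uv_z$, the problem becomes
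\begin{equation}\label{L}
\begin{gathered}
\mu u_t=\F[u]+\frac au-bu^2-T(t),\qquad a_t=-a+Gu^2,\qquad b_t=-b+\frac Gu,\\
u_x|_{x\in\{0,V\}}=0,\qquad\int_0^V\frac{dx}u=L,\qquad(u,a,b)|_{t=0}=(u_0,Gu_0^2,G/u_0),
\end{gathered}
\end{equation}
where $\F[u]:=u^2(\sin\vt)_x+h\kappa=F(u,u_x,u_{xx})$ with
\begin{equation}\label{F}
F(u,p,r)=\frac{4ur}{Q^3}+\frac{2p^2}{Q^3}+\frac2Q,\qquad Q=\sqrt{\frac4u+p^2}.
\end{equation}
Note that $F(k^2u,p/k,r/k^4)=kF(u,p,r)$. Where $u_x>0$, we also have
\begin{equation}\label{hod}
\F[u]=-h^2\frac{d\kappa}{dh}+h\kappa,\qquad dx=h^2dz=\frac{h^2}q\,dh.
\end{equation}
The length constraint is equivalent to
\begin{equation}\label{T}
T\int_0^V\frac{dx}{u^2}=\int_0^V\Big(h\kappa+\frac au-bu^2\Big)\frac{dx}{u^2}.
\end{equation}
Let $A:=a/(Gu^2)$, $B:=bu/G$ and $D:=\int_0^V(u_t/u)^2$. The energy
\[
E:=\int_0^V\Big\{Q+\frac G2(A-1-\ln A)+G(B-1-\ln B)\Big\}dx
\]
has an initial value independent of $G$ and $\mu$. Testing (\ref{L}) by $u_t/u^2$ gives
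\begin{equation}\label{en}
E'=-\mu D-\frac G2\int_0^V\frac{(A-1)^2}A-G\int_0^V\frac{(B-1)^2}B .
\end{equation}
Finally, $p:=u_x$ solves a system from which $T$ is absent:
\begin{equation}\label{p}
\begin{gathered}
\mu p_t=\F[u]_x-\Big(\frac a{u^2}+2bu\Big)p+\frac{a_x}u-u^2b_x,\\
a_{xt}=-a_x+2Gup,\qquad b_{xt}=-b_x-\frac{Gp}{u^2}.
\end{gathered}
\end{equation}

\begin{lem}\label{exist}
The problem (\ref{L}) has a global classical solution. In $(0,V)$ it satisfies $u_x>0$, $b_x<0$ and $a_x\ge e^{-t}a_x(\cdot,0)$. Moreover,
\begin{equation}\label{bds}
\frac xL\le u\le M:=\frac VL+E(0),\qquad\int_0^Vb=GL,\qquad|T|\le C(1+\mu\sqrt D),
\end{equation}
with $C$ independent of $\mu$ and uniform for bounded $G$. On bounded time intervals, $u$ has a positive lower bound independent of $\mu$.
\end{lem}
\begin{proof}
By (\ref{T}), $T$ involves only first derivatives of $u$. Schauder theory \cite{LSU} and a standard fixed point argument thus give a local solution, which can be continued as long as $u$, $1/u$ and $u_x$ are bounded. The system (\ref{p}) is cooperative in $(p,a_x,-b_x)$, so these functions are nonnegative. The claims on $a_x$ and $b_x$ follow, and $a_x>0$ rules out interior zeros of $p$.

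Monotonicity gives $x/u\le L$, and $\int u_x\le E(0)$ gives $u\le M$, whence $a\le GM^2$. The other two claims in (\ref{bds}) result from integrating (\ref{L}) over $(0,V)$.

For $t\le t_1$ we have $a\ge a_1:=Gu_0^2(0)e^{-t_1}$. Let $m(t):=\min_{s\le t}u(0,s)$. At almost every time with $m'<0$ we have $u=m$, $u_t=m'$, $b\le G/m$ and $\F[u]\ge0$ at $x=0$. Hence $\mu m'\ge a_1/m-C(1+\mu\sqrt D)$. If $m\le a_1/(2C)$, Young's inequality yields $(\ln m)'\ge-C^2\mu D/(2a_1)$. Since $\int\mu D\,dt\le E(0)$, this proves the lower bound.

At a spatial maximum of $p$ we have $\F[u]_x\le F_u(u,p,0)p\le2p/h$. So (\ref{p}) and Gronwall's lemma bound $p$, $a_x$ and $b_x$ on bounded time intervals.
\end{proof}

The capillary instability will be used in the following form.

\begin{lem}\label{touch}
Suppose that $p=u_x$ is touched from below by $\lambda\sin k(x-x_1)$ at a point where $p>0$ and $\lambda h+\lambda kh^4\le1$. Then at this point
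\[
\F[u]_x\ge\Big(\frac1{2h}-\frac{k^2h^5}2-C\lambda(1+kh^3)\Big)p
\]
with an absolute constant $C$.
\end{lem}
\begin{proof}
We have $\F[u]_x=F_rp_{xx}+F_pp_x+F_up$, where $0<F_r\le\frac12h^5$, $p_{xx}\ge-k^2p$ and $|p_x|\le\lambda k$. By homogeneity, $F_u=h^{-1}F_u(1,hp,h^4p_x)$ and $F_p=h^2F_p(1,hp,h^4p_x)$. It remains to note that $F_u(1,0,0)=\frac12$ and that $F$ is even in $p$.
\end{proof}

Let $\bar u=\bar h^2:=V/L$. By (\ref{init}) we can fix $k>\pi/V$ such that
\begin{equation}\label{gam}
\gamma_0:=\frac1{2\bar h}-\frac{k^2\bar h^5}2>0,
\end{equation}
and a positive arch $\phi(x)=\sin k(x-x_1)$ on a compact subinterval of $(0,V)$.

\section{Convergence to a bead on a string. Proof of Theorem \ref{theoA}}\label{s3}
Let $u_\infty(x)$ represent the hemisphere of radius $R$. It satisfies $u_\infty(0)=0$, $\kappa=h/R$, $\F[u_\infty]=0$ and $\int Q=2R^2$. For the cylinder $\bar u$ we have $\int Q=2\sqrt{VL}>2R^2$. These are the only limits of approximate equilibria.

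\begin{lem}\label{limits}
Let $u_j\in C^2([0,V])$ be nondecreasing, with $0<u_j\le M$, $u_j'(0)=u_j'(V)=0$ and $\int1/u_j=L$. Suppose that $\F[u_j]=T_j+u_jr_j$, where $T_j\in\mathbb R$ and $r_j\to0$ in $L^1$. Then along a subsequence, either $u_j\to\bar u$ in $C^1([0,V])$, or $u_j\to u_\infty$ in $C^1_{loc}((0,V])$ and $\int Q_j\to2R^2$.
\end{lem}
\begin{proof}
Integration shows that $(T_j)$ is bounded. Since $u_j\ge x/L$, we may assume that $T_j\to T$, that $u_j\to W=h^2$ pointwise, and that $\sin\vt_j\to S$ locally uniformly in $(0,V]$, where
\[
W^2S_x=T-h\sqrt{1-S^2},\qquad S(V)=0.
\]
Let $(x_*,V]$ be the maximal interval on which $S<1$. There the convergence is locally $C^1$, and $\kappa=\Pi h+T/(2h)$ with a constant $\Pi$. Since $S_x(V)\le0$, we have $T\le h(V)$ and thus $\Pi>0$. If $x_*>0$, then $S$ attains its maximum $1$ at $x_*$, which forces $T=0$. But then $\kappa=\Pi h$ cannot tend to $0$ at $x_*$. So $x_*=0$.

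Next, if $W(0+)>0$ and $S(0+)<1$, then $u_j\to W$ in $C^1([0,V])$. Indeed, on $\{u_j\ge\frac12W(0+)\}=[x_j,V]$ the functions $\sin\vt_j$ are equicontinuous, and hence bounded away from $1$. So the $u_j$ are uniformly Lipschitz there. It follows that $u_j(x_j)\to W(0+)$, and thus $x_j=0$ for large $j$.

If $T=0$, then $\kappa=h/h(V)$ and $S(0+)>0$. As $\vt_j(0)=0$, the last observation requires $W(0+)=0$, so $W=u_\infty$. The areas converge because $\int_0^xQ_j\le2\sqrt{Lx}+u_j(x)$.

If $T\ne0$, we divide the equation by $u_j$ and integrate over $\{u_j<\nu\}$ to obtain
\[
\big(|T|-\sqrt\nu-o(1)\big)\int_{\{u_j<\nu\}}\frac{dx}{u_j}\le\nu+o(1).
\]
Hence $\int1/W=L$. If $W$ is constant, we are done. Otherwise, in terms of the arclength $s$ of the profile,
\[
\vt_s=\frac\kappa h-2\Pi\qquad\mbox{and}\qquad(h^2)_{ss}=2-2\Pi T-4\Pi^2h^2 .
\]
As $h$ is monotone, the total arclength is at most $\pi/(2\Pi)$. Therefore $\int dz/h=\int(\vt_s+2\Pi)\,ds\le\pi$. H\"older's inequality now gives $L^3\le V(\int dz/h)^2\le\pi^2V$, contrary to (\ref{init}).
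\end{proof}

\begin{lem}\label{nocyl}
The solution does not converge uniformly to $\bar u$ as $t\to\infty$.
\end{lem}
\begin{proof}
Otherwise $a/u^2+2bu\to3G$ uniformly. Take $\nu\in(0,1)$ with $3G\nu<\gamma_0/2$, and $0<\beta<\min\{\nu/2,\gamma_0/(4\mu)\}$. Starting at a large time, we compare $(p,a_x,-b_x)$ with
\[
\lambda(t)\phi(x)\Big(1,\;2G\bar u(1-\nu),\;G\bar u^{-2}(1-\nu)\Big),\qquad\lambda(t)=\lambda_1e^{\beta t},
\]
which initially lies strictly below if $\lambda_1$ is small. By (\ref{p}), (\ref{gam}) and Lemma \ref{touch}, no component can have a first contact before $\lambda$ reaches a value $\lambda_2>0$ which does not depend on the starting time. Hence $u(V,t)-u(0,t)\ge\lambda_2\int\phi$ at arbitrarily large times, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoA}]
Let $t_j\to\infty$. By (\ref{en}) there are $s_j\in[t_j,t_j+1]$ with $E'(s_j)\to0$, and $\ln u(\cdot,s_j)-\ln u(\cdot,t_j)\to0$ in $L^2$. At the times $s_j$ we have $A,B\to1$ in $L^1$. The elastic part of $E$ also tends to $0$, since $A-1-\ln A\le(A-1)^2/A$. Lemma \ref{limits} applies with $r_j=\mu u_t/u-G(A-B)$, and $\lim E$ determines which alternative occurs. So as $t\to\infty$, $u(\cdot,t)$ converges in measure to $\bar u$ or to $u_\infty$, and $E(t)$ tends to the corresponding area.

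In the first case, Fatou's lemma and $E^2\ge(\int2/h\,dx)^2+(\int u_x)^2$ make the convergence uniform, which contradicts Lemma \ref{nocyl}. In the second case, monotonicity gives locally uniform convergence in $[0,V)$. By lower semicontinuity of the area over $(0,x)$,
\[
\limsup_{t\to\infty}\big(u(V,t)-u(x,t)\big)\le\int_x^VQ(u_\infty,u_\infty'),
\]
so the convergence is uniform. As $L-z(x,t)=\int_x^V1/u\to\int_x^V1/u_\infty$ for $x>0$, the claim on $h$ follows.

Let $m:=a(0,t)^{1/3}\ge(Gh_0^4(0))^{1/3}e^{-t/3}$. Where $h\le m$ or $\kappa\ge\frac12$, we have $\frac\kappa{2h}+\frac a{h^4}\ge\frac m{4h^2}$. Elsewhere $h>m$ and $dz\le dh$. Thus (\ref{T}) gives
\[
\Big(T-\frac m4\Big)\int_0^L\frac{dz}{h^2}\ge\int_0^L\frac\kappa{2h}\,dz-GL-\frac14 .
\]
The right side tends to infinity, because $\kappa\ge1-h_z$ and $h\to0$ on $[0,\ell]$.
\end{proof}

\section{Travelling corners. Proof of Proposition \ref{propW}}\label{s4}
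The quantity $\Pi$ below is conserved when $w=0$. This conservation law is behind the value $2$ in (\ref{pred}); see \cite{CEFLM} and \cite{EHS}.

\begin{proof}[Proof of Proposition \ref{propW}]
In terms of arclength, (\ref{wave}) reads
\[
H_s=\sin\vt,\qquad H^2\vt_s=1+\sigma-\sigma H^{-2}-H\cos\vt+2wH^{-1}\tan\vt .
\]
The point $(1,0)$ is a saddle, and we must follow the branch of its unstable manifold with $\vt>0$. Along it,
\[
\Pi:=\frac\kappa H-\frac{1+\sigma}{2H^2}+\frac\sigma{4H^4}\qquad\mbox{satisfies}\qquad\frac{d\Pi}{dH}=-\frac{2wq}{H^4},\quad\Pi(1)=\frac{2-\sigma}4 .
\]
Unless the solution is global, $\kappa$ reaches $1$ or $0$ at a finite value of $H$.

Both alternatives are open in the parameters. For the first, note that $\Pi|_{\kappa=1}$ increases in $H$ up to the second equilibrium. A return to $\vt=0$ therefore occurs beyond that equilibrium, and is transversal. For the second, note that $(\kappa^2)'\to-4w/H^3$ as $\kappa\to0$. If $\sigma=2$, then $\Pi$ is negative and decreasing, so $\kappa$ reaches $0$. If $\sigma=\frac32$, then $\kappa$ returns to $1$ for $w=0$, and hence for small $w$. So there is a global solution for some $\sigma=\Sigma\in(\frac32,2)$.

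Suppose that $\sigma_1<\sigma_2$ both give global solutions. Then $\kappa_1>\kappa_2$ near $H=1$, as the unstable eigenvalue increases with $\sigma$. While $\kappa_1>\kappa_2$,
\[
H^3\Big(\frac{\kappa_1-\kappa_2}H\Big)'=(\sigma_2-\sigma_1)(1-H^{-2})+\frac{2w(q_2-q_1)}H>0 .
\]
Thus $\kappa_1-\kappa_2$ is unbounded, which is impossible.

For the global solution we have $\Pi(\infty)=0$, and so $\Pi>0$. Hence $\kappa_*\ge\frac7{8H}$, $q_*\le2H$ and
\begin{equation}\label{Pi}
0<\Pi\le\frac{2w}{H^2},\qquad2-\Sigma=8w\int_1^\infty\frac{q_*}{H^4}\,dH .
\end{equation}
Therefore $\kappa_*\to\frac3{2H}-\frac1{2H^3}$ as $w\to0$. By dominated convergence the last integral tends to
\[
\int_1^\infty\frac{(H^2-1)\sqrt{4H^2-1}}{(3H^2-1)H^4}\,dH=\int_{\sqrt3}^2\frac{r^2(r^2-3)}{r^2-1}\,dr=\sqrt3-\frac43-\ln\frac{2+\sqrt3}3 .\qedhere
\]
\end{proof}

Uniformly for small $w$, we moreover have
\begin{equation}\label{kst}
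\frac7{8H}\le\kappa_*\le\frac2H,\quad\kappa_*(\tfrac54)\le0.95,\quad-\frac C{H^2}\le\kappa_*'<0,\quad1-\kappa_*\le C(H-1)^2 .
\end{equation}
The first three claims follow from (\ref{wave}) and (\ref{Pi}); for the sign of $\kappa_*'$ on $(1,2]$, use that $H+\Sigma H^{-2}<1+\Sigma$ there. The last holds because on $(1,2]$ the increasing function $g=1-\kappa_*$ satisfies $g'\le C(H-1+\sqrt g)$.

Our barriers are explicit perturbations of $\kappa_*$.

\begin{lem}\label{prof}
Let $|\beta_1|,|\beta_2|\le1$, and suppose that $\kappa:=\kappa_*+\beta_0H+\beta_1H^{-1}-\beta_2H^{-3}$ takes values in $(0,1)$ on an interval $(H_1,H_2)$. Define $\U(y)=H^2$ by $dy=H^2dH/q$, so that $\U'=2q/H$. Then for $|s|\le\frac12$,
\begin{equation}\label{res}
F(\U+s,\U',\U'')+\frac{\Sigma+4\beta_2}{\U+s}=1+\Sigma+2\beta_1+\frac{2wq_*}H+O(|s|),
\end{equation}
with an absolute constant in the error term.
\end{lem}
\begin{proof}
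For $s=0$ this follows from (\ref{hod}) and (\ref{wave}). In particular $F=O(1)$. The last two terms in (\ref{F}) are at most $H$, so all three are $O(H)$. Passing from $\U$ to $\U+s$ multiplies each of them by $1+O(|s|/H^2)$.
\end{proof}

In all applications $H_2$ is finite and the zeros of $1-\kappa$ are simple, so that $y$ ranges over a bounded interval.

\section{The end of a thin thread}\label{s5}
From now on $G,\mu\le1$, $w:=\frac23\mu\ell$ is small, and $\Sigma:=\Sigma(w)$. The reason for this choice of $w$ is that the volume $\ell h^2$ of the thread should decay at the relative rate $\frac23$, so that fluid must pass the corner with velocity $\frac23\ell$.

\subsection{Elimination of the tension}
Given $t_0\ge0$, let $\hu$ solve
\begin{equation}\label{hu}
\mu\hu'=\sqrt{\hu}+\frac{a(0,t)}{\hu}-b(0,t)\hu^2-T(t),\qquad\hu(t_0)=u(0,t_0).
\end{equation}
Since $u_{xx}(0,t)\ge0$, we have $0<\hu\le u$ for $t\ge t_0$. We put
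\[
\eps(t):=\Big(\frac{a(0,t)}\Sigma\Big)^{1/3},\quad U:=\frac u{\eps^2},\quad\hU:=\frac{\hu}{\eps^2},\quad d:=U-\hU\ge0,\quad\alpha:=\frac a{\eps^3}\ge\Sigma,\quad\xi:=\frac x{\ell\eps^2}.
\]
We mark the end of the thread by the point $\xi=\xi_f(t)$ where $d=300$, and let
\[
\omega(t):=\max\big\{|\hU(t)-1|,\,|\xi_f(t)-1|\big\}.
\]

\begin{defi}
A time $t$ is {\em $(\eta,\delta)$-regular} if there is $s\in[t-1,t-\mu]$ with $s\ge t_0$ such that
\begin{itemize}
\item[(R1)] throughout $[s,t]$ we have $\omega\le\eta$, $\eps\le\delta$, $b\le2\eps^{-2}$, and $a_x\ge\eps^6$ for $\frac14\le\xi\le2$;
\item[(R2)] $\alpha(x,s)\le\Sigma+\delta$ for $x\le\frac32\ell\eps^2(t)$;
\item[(R3)] $|\int_0^2d\xi/U-1|\le\delta$ at time $t$.
\end{itemize}
\end{defi}

In this section $\eta\le\eta_0$ and $w\le w_0$, where $\eta_0$ and $w_0$ are small absolute constants. We set $\nu:=\eta^5$, and $\delta$ is small depending on $\eta$ and $\ell$. Constants $C$ are absolute, whereas $C_\eta$ and $c_\eta$ may depend on $\eta$ and $\ell$. The symbol $o(1)$ refers to $\delta\to0$ for fixed $\eta$. All estimates are uniform in $G$ and $\mu$.

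Let $f(U):=\sqrt U+\Sigma/U$, and introduce the fast time $\tau$ by $d\tau=dt/(\mu\eps)$. Under (R1), at fixed $x$,
\begin{gather}
d_\tau=\eps^{-1}\F[u]+\frac\alpha U-f(\hU)+O(\eps U^2),\label{d}\\
\frac{\eps'}\eps=-\frac13+O(\eps),\qquad-C\eps\alpha\le\alpha_t\le\eps U^2.\label{al}
\end{gather}
We shall compare $d$ with barriers of the form
\begin{equation}\label{bar}
\U(y)-\zeta(t),\qquad y=\frac{x-X(t)}{\eps^3(t)},
\end{equation}
on the bounded interval where $\U$ is defined. Since $0<u_x<\infty$, a lower barrier cannot be touched at a horizontal right end. Likewise, an upper barrier cannot be touched at a horizontal left end or at a vertical right end. At an interior contact we have $U=\U+\hU-\zeta$. Moreover, $\eps^{-1}\F[u]\ge F(U,\U',\U'')$ there for a lower barrier, and the reverse inequality holds for an upper barrier.

\subsection{Sharpness of the transition}
Fluid in the drop acquires large values of $\alpha$. We first show that such fluid does not return to the thread.

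\begin{lem}\label{stiff}
There is an absolute constant $K\ge1$ with the following property. If $t$ is $(\eta,\delta)$-regular, $x_1\le\frac32\ell\eps^2(t)$ and $\alpha(x_1,t)\ge\Sigma+10K\eta$, then $d(x_1+C_\eta\eps^3(t),t)>1/\nu$.
\end{lem}
\begin{proof}
Take $\kappa=\kappa_*+\nu H+K\eta(H^{-1}-2H^{-3})$. By (\ref{kst}), $\kappa$ is positive, lies below $\kappa_*$ on $[1,\frac54]$, and first reaches $1$, transversally, at some $H_2$ of order $1/\nu$. We use the corresponding barrier (\ref{bar}) with left end at $X\equiv x_1$ and with $\zeta\equiv1+\eta$. At this end it is negative.

By (R2) there is a last time $s_1\in(s,t)$ at which $\alpha(x_1,\cdot)=\Sigma+9K\eta$. By (\ref{al}), $U^2(x_1,s_2)\ge K\eta/\delta$ for some $s_2\in[s_1,t]$. At time $s_2$, therefore, $d$ lies strictly above the barrier. At a first later contact we would have $d_\tau\le o(1)$. But (\ref{d}) and (\ref{res}) give $d_\tau\ge(2K-C)\eta-o(1)$, with $C$ independent of $K$. For $K>C$ there is no contact, and evaluation at the right end proves the claim.
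\end{proof}

The next lemma excludes long pieces of intermediate thickness. Traced backward in time, such a piece would have stayed in a range where it is unstable.

\begin{lem}\label{sharp}
Let $K_1:=1000K$. At every $(\eta,\delta)$-regular time,
\begin{equation}\label{sh}
d>\frac1\nu\ \mbox{ for }\xi\ge\xi_f+\nu,\qquad d<K_1\eta\ \mbox{ for }\xi\le\xi_f-\nu,\qquad d<\eta^2\ \mbox{ for }\xi\le1-\eta-\nu,
\end{equation}
and
\begin{equation}\label{vol}
|\hU-\xi_f|\le C\eta^2 .
\end{equation}
\end{lem}
\begin{proof}
If (\ref{sh}) fails at time $t$, then $\theta\le d\le1/\nu$ on a $\xi$-interval of length $\nu$ in $[\frac12,\frac32]$. Here either $\theta=K_1\eta$, or $\theta=\eta^2$ and the interval lies in $\{\xi\le1-\eta\}$. Let $J$ be the set of labels $x$ in its left half. We consider backward fast times $r:=\tau(t)-\tau\in[0,\eps(t)^{-1/2}]$. These correspond to times in $[s,t]$, and $\eps$ changes only by a factor $1+o(1)$.

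In the first case, Lemma \ref{stiff} and (\ref{al}) give $\alpha\le\Sigma+11K\eta$ on $J$ at these times. In the second case $d\le300$ on $J\times[s,t]$, so that $\alpha=\Sigma+o(1)$ by (R2) and (\ref{al}). By convexity, $f(\hU+d)-f(\hU)\le-d/10$ for $0\le d\le3$. In both cases, therefore, $g:=\sqrt U+\alpha/U-f(\hU)$ satisfies
\[
g\le-c_\eta\quad\mbox{if }\tfrac\theta2\le d\le3,\qquad g\ge c_\eta\quad\mbox{if }d\ge11 .
\]
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[\frac\theta2,\infty)$. Put
\[
\psi(d,\tau):=\chi\Big(d-\min\{\tfrac\theta2+c_\eta r,2\}\Big)\cdot\chi\Big(\max\{\tfrac1\nu+1-c_\eta r,12\}-d\Big).
\]
Then $\psi_\tau+g\psi_d\le0$, and $\psi=1$ on $J$ when $r=0$. Furthermore,
\[
\int_J\psi_d\cdot\big(\eps^{-1}\F[u]-\sqrt U\big)dx=\eps^3\int_J\psi_dU^2(\sin\vt)_x\,dx-\int_J\psi_d\sqrt U(1-\kappa)\,dx .
\]
Both terms are at most $C_\eta\eps^3$ in modulus. Indeed, $\psi_dU^2$ has variation at most $C_\eta$ because $U$ is monotone, and $(1-\kappa)dx\le q\,dx=h^2dh$. By (\ref{d}), $\frac d{d\tau}\int_J\psi\le C_\eta\eps|J|$. Hence $\int_J\psi\ge(1-o(1))|J|$ at all the times considered. By monotonicity, $2\le d\le12$ on the middle third $J'$ of $J$ whenever $C_\eta\le r\le\eps^{-1/2}$.

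In this range, $\frac1{2\sqrt U}-\frac\alpha{U^2}\ge3\gamma_1$ with an absolute constant $\gamma_1>0$. Let $\varphi$ be the sine arch over $J'$, and count $\tau$ from the beginning of the window. We compare $p=u_x$ with $\eps(t)^7(e^{\gamma_1\tau}-1)\varphi(x)$. While the amplitude is at most $C_\eta$, Lemma \ref{touch}, (\ref{p}) and (R1) give $p_\tau\ge2\gamma_1p+\eps^6$ at a first contact, which is impossible. So after a fast time $O(\ln\frac1\eps)$ we have $p\ge C_\eta\varphi$, with $C_\eta$ as large as we wish. This contradicts $\int_{J'}p\le10\eps^2$, and (\ref{sh}) follows.

Finally, (\ref{sh}) and $|\xi_f-1|\le\eta$ give $\int_0^2d\xi/U=\xi_f/\hU+O(\eta^2)$. So (\ref{vol}) results from (R3).
\end{proof}

\subsection{Trapping between two travelling corners}
\begin{lem}\label{trap}
Suppose that all $t\in[t_1,t_2]$ are $(\eta,\delta)$-regular. Let $\rho_1\in[\frac\eta4,2\eta]$, and assume that $|\xi_f-1|\le\rho_1-\frac\eta8$ on $[\max\{t_0,t_1-1\},t_1]$. Then for $t\in[t_1,t_2]$,
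\[
|\xi_f(t)-1|\le\rho(t):=\frac\eta4+\Big(\rho_1-\frac\eta4\Big)e^{-(t-t_1)}\qquad\mbox{and}\qquad\omega(t)\le\rho(t)+\frac\eta4 .
\]
\end{lem}
\begin{proof}
We use (\ref{bar}) with $\zeta=1\mp\rho$ and $X=\zeta\ell\eps^2$. By (\ref{al}), the $\tau$-derivative of such a barrier is
\begin{equation}\label{speed}
\frac{2cq}H+o(1),\qquad\mbox{where}\quad c=-\frac{\mu X'}{\eps^2}-3\mu\eps'y=w\big(1+O(\eta)\big).
\end{equation}

{\em The upper barrier.} Let $\zeta=1-\rho$, $H_1:=1+K_1\eta$ and $\kappa=\kappa_*-\eta^2H+\beta_1/H$, with $\beta_1$ chosen such that $\kappa(H_1)=1$. By (\ref{kst}), $0<\beta_1\le C\eta^2$, and $\kappa$ decreases strictly to $0$ at some $H_2\le C/\eta$. Thus $\U$ has a horizontal left end, which we place at $y=0$, and a vertical right end. Since $q_*^2-q^2\le2(\kappa-\kappa_*)_+\kappa_*^{-3}\le C\eta^2H^2$ and $q_*\le2H$, we have
\begin{equation}\label{qq}
wq_*-cq\le Cw\eta H .
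\end{equation}
The barrier takes values in $(K_1\eta,1/\nu)$. By (\ref{sh}) it lies strictly above $d$ at time $t_1$.

Consider a first contact. By (\ref{sh}) it occurs where $|\xi-\xi_f|\le\nu$, and so (\ref{vol}) gives $|\hU-\zeta|\le C\eta^2$. The label of the contact point has had $d\le C_\eta$ since the time $s$ in (R2). Indeed, before $t_1$ it was to the left of $\xi_f$, and afterwards it was to the left of the receding right end of the barrier. Hence $\alpha=\Sigma+o(1)$ there. Now (\ref{d}), (\ref{res}) and (\ref{speed}) yield
\[
\frac{2cq}H\le f(1)-f(1-\rho)+\frac{2wq_*}H+C\eta^2 .
\]
As $f'\le-1$ near $1$, (\ref{qq}) implies $\frac\eta4\le\rho\le C(w+\eta)\eta$. This is false if $w_0$ and $\eta_0$ are small. So there is no contact, and evaluation at $y=0$ shows that $\xi_f>1-\rho$.

{\em The lower barrier.} Let $\zeta=1+\rho$ and $\kappa=\kappa_*+\eta^2(H-2/H)$. Then $0<\kappa<1$ on $[1,H_2)$, and $\kappa$ reaches $1$ transversally at some $H_2$ of order $\eta^{-2}$. We place this horizontal right end at $y=0$. The barrier is negative at its left end, and its maximum lies in $(300,1/\nu)$. As above, $cq-wq_*\le Cw\eta H$.

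By (\ref{sh}) the barrier lies strictly below $d$ at time $t_1$. Up to a first contact we have $\xi_f<\zeta$, and at the contact (\ref{sh}) gives $\xi_f\ge\zeta-\nu-o(1)$. So again $|\hU-\zeta|\le C\eta^2$. Since $\alpha\ge\Sigma$,
\[
\frac{2cq}H\ge f(1)-f(1+\rho)+\frac{2wq_*}H-C\eta^2,
\]
which leads to the same contradiction. Thus $\xi_f<1+\rho$. The bound for $\omega$ follows from (\ref{vol}).
\end{proof}

\section{Exponential thinning. Proof of Theorem \ref{theoB}}\label{s6}
In this section, constants may depend on $h_0$ and $L$.

\subsection{Formation of the thread}
For small $\mu$, an elastic equilibrium is approached before the stresses relax. We show that for small $G$ it has the structure found formally in \cite{EY} and \cite{CEFLM}.

\begin{lem}\label{entry}
Let $\delta>0$. If $G<G_0(\delta)$ and $\mu<\mu_0(G,\delta)$, there is $t_0\in[0,\delta]$ such that $\omega\le\delta$ on $[t_0,t_0+\mu]$, and such that at time $t_0$,
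\[
\eps\le\delta,\quad b\le1,\quad E\le2R^2+\delta,\quad\int_{2\ell\eps^2}^V\frac{dx}u\le R+\delta,\quad\Big|\frac a{Gh_0^4(0)}-1\Big|\le\delta\ \mbox{ for }\xi\le2.
\]
\end{lem}
\begin{proof}
{\em Step 1: $\mu\to0$ with $G$ fixed.} By (\ref{en}) we can choose $t_0\le\sqrt\mu$ such that $\mu^2D(t_0)\to0$ and $\int_{t_0}^{t_0+\mu}\mu D\to0$. By Lemma \ref{exist}, $u\ge c(G)>0$ for $t\le1$. Hence $a\to a^0:=Gu_0^2$ and $b\to b^0:=G/u_0$ uniformly up to time $t_0+\mu$. Along a subsequence of any given sequence $\mu\to0$, at time $t_0$ we have $u\to W=h^2$ pointwise, $\sin\vt\to S$ uniformly and $T\to T^0$. Here $|T^0|\le C$, $\int1/W=L$, and
\begin{equation}\label{eq}
W^2S_x=T^0-h\sqrt{1-S^2}-\frac{a^0}W+b^0W^2,\qquad S(0)=S(V)=0 .
\end{equation}
On the maximal interval $(x_*,V]$ where $S<1$, the function
\[
P:=\frac\kappa h-\frac{T^0}{2h^2}+\frac{a^0}{4h^4}+\frac{b^0h^2}2\qquad\mbox{satisfies}\qquad P_x=\frac{a^0_x}{4h^4}+\frac{b^0_xh^2}2 .
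\]
Since $a^0_x\le CGx\le CGW$, we have $\int|P_x|\le CG$ and $a^0-a^0(0)\le CGh^4$. With $P_0:=P(V)$ we obtain
\begin{equation}\label{kap}
\kappa=\frac{T^0}{2h}-\frac{a^0(0)}{4h^3}+\big(P_0+O(G)\big)h .
\end{equation}
From $S_x(V)\le0$ we get $T^0\le h(V)+O(G)$, and so $c\le P_0\le C$ for small $G$.

Suppose that $x_*>0$. As $S\le1=S(x_*)$ to the left of $x_*$, (\ref{eq}) gives $T^0\ge a^0/W-b^0W^2$ at $x_*-$, and by monotonicity also at $x_*+$. Then (\ref{kap}) yields $\kappa(x_*+)>0$, a contradiction. Hence $W$ is a classical solution of (\ref{eq}), and $u(\cdot,t_0)\to W$ in $C^1$.

Uniformly for $r\in[0,1]$, we also have $u(\cdot,t_0+\mu r)\to W$ in $L^2$, and thus locally uniformly in $(0,V)$. Along a further subsequence, $\mu^2D(t_0+\mu r)\to0$ for almost every $r$. For such $r$ the convergence holds in $C^1$. By (\ref{T}), $T(t_0+\mu r)\to T^0$ almost everywhere and boundedly. So $\hu(t_0+\mu r)$ converges uniformly to the solution of
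\begin{equation}\label{Y}
Y'=\sqrt Y+a^0(0)/Y-b^0(0)Y^2-T^0,\qquad Y(0)=W(0).
\end{equation}

{\em Step 2: $G\to0$ along any sequence of such equilibria.} We claim that $m:=\sqrt{W(0)}\to0$. Otherwise, along a subsequence, Lemma \ref{limits} gives $W\to\bar u$ in $C^1$. The stationary form of the first equation in (\ref{p}) shows that $p=W_x>0$ in $(0,V)$. Touching $p$ from below by a multiple of $\phi$, we get $0\ge(\gamma_0-o(1))p$ from Lemma \ref{touch}, which is absurd.

Put $\sigma:=a^0(0)/m^3$ and $H:=h/m$. Evaluating (\ref{kap}) at $x=0$ gives
\begin{equation}\label{kap2}
\frac{T^0}m=2+\frac\sigma2+O(m),\qquad\kappa=\frac1H+\frac\sigma4\Big(\frac1H-\frac1{H^3}\Big)+O(h).
\end{equation}
Since $\kappa\le1$ for each fixed $H>1$, we have $\limsup\sigma\le2$. Consequently $\int a^0/W^2\le CG/m^2\to0$. Lemma \ref{limits} now shows that $W\to u_\infty$, and the energy of $(W,a^0,b^0)$ tends to $2R^2$.

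Fix small $\theta>0$ and $h_1>0$. By (\ref{kap2}), $\kappa\le1-c_\theta$ for $1+\theta\le H\le2$, and $\kappa\le\frac34$ for $2m\le h\le h_1$. So $\{(1+\theta)m\le h\le h_1\}$ has $z$-length at most $C_\theta m+Ch_1$. As $h_1$ is arbitrary, the $z$-length of $\{H\le1+\theta\}$ tends to $\ell$. On this set, by (\ref{eq}) and (\ref{kap2}),
\[
m(\sin\vt)_z=1-\frac\sigma2+O(\theta)+o(1).
\]
Integration shows that $\sigma\to2$, and so $T^0/m\to3$. Hence $Y/m^2\to1$ uniformly in (\ref{Y}), since $1$ is a stable zero of $\sqrt U+2/U-3$. Finally, the $x$-measure of $\{H\le1+\theta\}$ is $\ell m^2(1+O(\theta)+o(1))$, whereas that of $\{1+\theta\le H\le20\}$ is at most $C_\theta m^3$.

In Step 1 we have $\Sigma\to2$ and thus $\eps^3\to\sigma m^3/2$. So for small $G$, every limit obtained in Step 1 satisfies the asserted inequalities strictly. This proves the lemma.
\end{proof}

\subsection{The length available to the thread}
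Two estimates will ensure (R3). The first controls the drop.

\begin{lem}\label{cal}
For all $t\ge0$,
\[
\frac1R\int_0^V\Big(2\sqrt{\frac{u_\infty}u}+\frac u{u_\infty}-3\Big)dx\le E(t)-2R^2+u(0,t).
\]
\end{lem}
\begin{proof}
The slope angle of $u_\infty$ satisfies $\cos\vt_\infty=\sqrt{u_\infty}/R$ and $(\sin\vt_\infty)_x=-1/(Ru_\infty)$. Integrate $Q\ge2u^{-1/2}\cos\vt_\infty+u_x\sin\vt_\infty$ by parts, and use that $3V/R=2R^2$.
\end{proof}

The integrand is positive unless $u=u_\infty$. By monotonicity and (\ref{bds}), smallness of the right side therefore makes $u(x_0,t)$ and $\int_{x_0}^V1/u$ close to the corresponding values for $u_\infty$, for any fixed $x_0\in(0,V)$. The second estimate concerns the region between thread and drop.

\begin{lem}\label{mid}
As long as $\omega\le\eta_0$, $\eps\le1$ and $X:=2\ell\eps^2<x_0$, the function $\Lambda:=\int_X^{x_0}dx/(u-\hu)$ satisfies
\[
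\mu\Lambda'\le C-\frac\Lambda{4\sqrt{u(x_0,t)}}.
\]
\end{lem}
\begin{proof}
On $[X,x_0]$ we have $h\ge16\eps$, and $g:=u-\hu$ lies in $[u/2,u]$ and satisfies
\[
\mu g_t\ge u^2(\sin\vt)_x-bu^2+(h\kappa-4\eps).
\]
We integrate against $g^{-2}$. The first two terms give bounded contributions, because $u^2/g^2$ is monotone and $\int b=GL$. So does the motion of $X$. Where $\kappa\ge\frac12$, we have $(h\kappa-4\eps)/g^2\ge1/(4hg)$. Where $\kappa<\frac12$, we have $dx\le2\kappa h^2dh$. This set therefore contributes at most $2\sqrt{u(x_0,t)}$ to $\Lambda$, and on it
\[
\int\frac{4\eps-h\kappa}{g^2}\,dx\le\int_{16\eps}^\infty\frac{32\eps^2}{h^3}\,dh\le1 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{theoB}}
We may assume that $\eta\le\eta_0$. Let $\delta$ be as required in Section \ref{s5}. We apply Lemma \ref{entry} with a much smaller number $\delta_1$ in place of $\delta$, and we require $\mu\le\delta_1$.

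\medskip i) \ Suppose that $\omega\le\eta$ on $[t_0,t_2]$, where $t_2\ge t_0+\mu$. We claim that all $t\in[t_0+\mu,t_2]$ are $(\eta,\delta)$-regular, with $s:=\max\{t_0,t-1\}$.

By (\ref{al}), $\eps'\le-\eps/4$ on $[t_0,t_2]$, and so $\int_{t_0}^{t_2}\eps\le4\delta_1$. It follows that
\begin{equation}\label{a0}
e^ta(0,t)=Gh_0^4(0)\big(1+O(\delta_1)\big).
\end{equation}
As $h_0''(0)>0$, Lemma \ref{exist} now gives $a_x\ge c\eps^3x\ge\eps^6$ for $\frac14\le\xi\le2$. Also $b_t+b\le2\eps^{-2}$ with an increasing right side, so that $b\le2\eps^{-2}$. This proves (R1).

If $s=t_0$, then (R2) follows from Lemma \ref{entry}. Otherwise $\frac32\eps^2(t)\le(1-\eta)\eps^2(s)$. The labels in (R2) then have $d\le300$ throughout $[t_0,s]$, and (\ref{al}) yields $\alpha\le\Sigma+C\delta_1$.

For (R3), fix a small $x_0$. Then
\begin{equation}\label{len}
\Big|\,\ell\int_0^2\frac{d\xi}U-\ell\,\Big|\le\Big|R-\int_{x_0}^V\frac{dx}u\Big|+\Lambda .
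\end{equation}
The right side in Lemma \ref{cal} is $O(\delta_1)$. Hence the first term in (\ref{len}) is as small as we wish if we choose first $x_0$ and then $\delta_1$ small. The same holds for $\Lambda(t_0)\le2(R+\delta_1-\int_{x_0}^V1/u)$. By Lemma \ref{mid} it then holds for $\Lambda(t)\le\max\{\Lambda(t_0),C\sqrt{u_\infty(x_0)}\}$. This proves the claim.

Lemma \ref{trap}, with $t_1=t_0+\mu$ and $\rho_1=\frac\eta4$, now improves the bound to $\omega\le\frac\eta2$. By continuity, $\omega\le\frac\eta2$ for all $t\ge t_0$. By (\ref{sh}), $|U(0,t)-1|\le\frac\eta2+\eta^2$ for $t\ge t_0+\mu$. Together with (\ref{a0}) and $\Sigma=2-O(\mu)$, this proves i).

\medskip ii) \ The function $e^ta(0,t)$ is nondecreasing and bounded, so $e^{t/3}\eps(t)\to h_*>0$. For $x\le(1-\eta)\ell\eps^2(t)$ we have $u(x,r)\le C\eps^2(r)$ for all $r\in[t_0,t]$. Hence, by dominated convergence,
\begin{equation}\label{soft}
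e^t\big(a(x,t)-a(0,t)\big)=G\big(u_0^2(x)-u_0^2(0)\big)+G\int_0^te^r\big(u^2(x,r)-u^2(0,r)\big)dr\to0
\end{equation}
as $t\to\infty$, uniformly for such $x$. By Theorem \ref{theoA} and Lemma \ref{mid}, applied with arbitrarily small $x_0$, the left side of (\ref{len}) also tends to $0$.

Suppose that $\bar\omega:=\limsup_{t\to\infty}\omega>0$, and let $\eta':=\frac32\bar\omega\le\eta_0$. For every $\delta'>0$, all large times are then $(\eta',\delta')$-regular. Lemma \ref{trap} with $\rho_1=2\eta'$ gives $\bar\omega\le\frac12\eta'<\bar\omega$, a contradiction. So $\omega\to0$.

Lemma \ref{sharp} and (\ref{soft}) now apply with every small $\eta$. They show that $U\to1$ and $\alpha\to\Sigma$ locally uniformly for $\xi\in[0,1)$. Since $z=\ell\int_0^\xi d\xi'/U$ and $h\sa=\alpha U^{-3/2}-Gh$, the first two limits in ii) follow. Integrating (\ref{hu}) gives
\[
\int_t^\infty T=\int_t^\infty\eps f(\hU)+O(\eps^2(t)),
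\]
and this yields the third, because $f(1)=1+\Sigma$.\qed

\begin{thebibliography}{99}\small
\bibitem{BER} {\sc Bazilevskii, A.V., Entov, V.M., Rozhkov, A.N.:} {\it Liquid filament microrheometer and some of its applications.} In: Third European Rheology Conference, Elsevier, 41--43 (1990)
\bibitem{bousfield} {\sc Bousfield, D.W., Keunings, R., Marrucci, G., Denn, M.M.:} {\it Nonlinear analysis of the surface tension driven breakup of viscoelastic filaments.} J. Non-Newtonian Fluid Mech. {\bf21}, 79--97 (1986)
\bibitem{CEFLM} {\sc Clasen, C., Eggers, J., Fontelos, M.A., Li, J., McKinley, G.H.:} {\it The beads-on-string structure of viscoelastic threads.} J. Fluid Mech. {\bf556}, 283--308 (2006)
\bibitem{EHS} {\sc Eggers, J., Herrada, M.A., Snoeijer, J.H.:} {\it Self-similar breakup of polymeric threads as described by the Oldroyd-B model.} J. Fluid Mech. {\bf887}, A19 (2020)
\bibitem{EH} {\sc Entov, V.M., Hinch, E.J.:} {\it Effect of a spectrum of relaxation times on the capillary thinning of a filament of elastic liquid.} J. Non-Newtonian Fluid Mech. {\bf72}, 31--53 (1997)
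\bibitem{EY} {\sc Entov, V.M., Yarin, A.L.:} {\it Influence of elastic stresses on the capillary breakup of jets of dilute polymer solutions.} Fluid Dyn. {\bf19}, 21--29 (1984)
\bibitem{FM} {\sc Fife, P.C., McLeod, J.B.:} {\it The approach of solutions of nonlinear diffusion equations to travelling front solutions.} Arch. Rational Mech. Anal. {\bf65}, 335--361 (1977)
\bibitem{goldin} {\sc Goldin, M., Yerushalmi, J., Pfeffer, R., Shinnar, R.:} {\it Breakup of a laminar capillary jet of a viscoelastic fluid.} J. Fluid Mech. {\bf38}, 689--711 (1969)
\bibitem{LSU} {\sc Ladyzhenskaya, O.A., Solonnikov, V.A., Ural'ceva, N.N.:} {\it Linear and Quasi-linear Equations of Parabolic Type.} AMS, Providence (1968)
\bibitem{LW} {\sc Lankeit, J., Winkler, M.:} {\it Counterintuitive dependence of temporal asymptotics on initial decay in a nonlocal degenerate parabolic equation arising in game theory.} arXiv preprint (2018)
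\bibitem{R94} {\sc Renardy, M.:} {\it Some comments on the surface-tension driven break-up (or the lack of it) of viscoelastic jets.} J. Non-Newtonian Fluid Mech. {\bf51}, 97--107 (1994)
\bibitem{R95} {\sc Renardy, M.:} {\it A numerical study of the asymptotic evolution and breakup of Newtonian and viscoelastic jets.} J. Non-Newtonian Fluid Mech. {\bf59}, 267--282 (1995)
\end{thebibliography}
\end{document}
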